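\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\opA}{\mathsf{A}}
\newcommand{\opS}{\mathsf{S}}
\newcommand{\opE}{\mathsf{E}}
\newcommand{\opD}{\mathsf{D}}
\newcommand{\hW}{\widehat{W}}

\title{Elementary amenability is unstable under\\ every integrability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

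\begin{document}
\maketitle

\begin{abstract}
We show that quantitative orbit equivalence does not preserve elementary amenability, however strong the integrability condition. For every non-decreasing function $\varphi$, we construct a $(\varphi,\varphi)$-integrable orbit equivalence coupling between two $3$-generated groups. One of them is (locally finite)-by-$\Z$, while the other is not even subexponentially amenable. In particular, elementary amenability is not an invariant of $\LL^p$ measure equivalence for any finite $p$.

The two groups have asymptotic dimension one and infinity. Nevertheless, they can be chosen so as to admit a bijection whose distortion on balls grows as slowly as one wishes. The main tool is a system of coordinates on an iterated wreath product in which groups of Basilica type act by finitary transformations, up to very rare carries.
\end{abstract}

\tableofcontents

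\section{Introduction}

The class $\EG$ of \emph{elementary amenable} groups is the smallest class that contains the finite and the abelian groups and is closed under subgroups, quotients, extensions and directed unions \cite{Chou}. If one starts instead from the finitely generated groups of subexponential growth, one obtains the class $\SG$ of \emph{subexponentially amenable} groups. Grigorchuk's groups of intermediate growth lie in $\SG\setminus\EG$ \cite{Gri}. The Basilica group is amenable \cite{BV} but lies outside $\SG$ \cite{GZ}.

These classes are defined algebraically, and it is natural to ask whether geometry can detect them. Virtually nilpotent groups form a quasi-isometry invariant class by Gromov's theorem, and the same was recently announced for virtually polycyclic groups \cite{OAI}. Virtually solvable groups do not, by a construction of Erschler \cite{Ers}, but the groups in her example are both elementary amenable.

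Orbit equivalence, on the other hand, sees no difference between infinite amenable groups \cite{OW}. Delabie, Koivisto, Le Ma\^itre and Tessera \cite{DKLMT} introduced a scale of relations between these two extremes. Let $\Gamma=\langle S_\Gamma\rangle$ and $\Lambda=\langle S_\Lambda\rangle$ be finitely generated groups. An \emph{orbit equivalence coupling} is a pair of essentially free measure-preserving actions of $\Gamma$ and $\Lambda$ on a standard probability space $(Z,\mu)$, with almost everywhere the same orbits. We write the two actions as $\cdot$ and $*$, and their Schreier graph metrics as $d_{S_\Gamma}$ and $d_{S_\Lambda}$. Given a non-decreasing function $\varphi\colon[0,\infty)\to[0,\infty)$, the coupling is \emph{$(\varphi,\varphi)$-integrable} in the sense of \cite{DKLMT} as soon as
\begin{equation}\label{eq:int}
\int_Z\varphi\big(d_{S_\Lambda}(z,\gamma\cdot z)\big)\,d\mu(z)<\infty
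\quad\text{and}\quad
\int_Z\varphi\big(d_{S_\Gamma}(z,\lambda*z)\big)\,d\mu(z)<\infty
\end{equation}
for all $\gamma\in S_\Gamma$ and $\lambda\in S_\Lambda$. The choice $\varphi(t)=t^p$ gives $\LL^p$ orbit equivalence, which implies $\LL^p$ measure equivalence. The condition gets stronger as $\varphi$ grows faster. In the limiting case $\LL^\infty$ of bounded distances, two amenable groups are related if and only if they are bi-Lipschitz equivalent \cite{Sha}.

A good deal of geometry is already preserved by $\LL^1$ couplings. This includes volume growth, the asymptotic cones of nilpotent groups \cite{Aus}, and the isoperimetric profile \cite{DKLMT}. In the other direction, exponentially integrable couplings preserve neither finite presentability nor finiteness of the asymptotic dimension \cite{DKLMT}. They also connect the lamplighter groups, the solvable Baumslag--Solitar groups and $\mathrm{SOL}$ \cite{DKT}. All the groups in these examples are solvable.

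\subsection{Instability of elementary amenability}

Our main result is that no function $\varphi$ separates the elementary amenable groups from the others.

\begin{thmintro}[see Sec.~\ref{sec:coupling}]\label{thm:main}
For every non-decreasing function $\varphi\colon[0,\infty)\to[0,\infty)$, there exist two $3$-generated amenable groups $\Gamma$ and $\Lambda$ such that
\begin{enumerate}[(i)]
\item there is a $(\varphi,\varphi)$-integrable orbit equivalence coupling between $\Gamma$ and $\Lambda$;
\item $\Lambda$ has a locally finite normal subgroup with quotient $\Z$;
\item $\Gamma$ is not subexponentially amenable, and it contains $\Z\wr\Z$.
\end{enumerate}
\end{thmintro}

So $\Lambda$ is elementary amenable of Hirsch length one, while $\Gamma$ cannot be assembled even from groups of subexponential growth. To our knowledge, no example of this kind was known even for $\LL^1$ measure equivalence. Some care is needed in choosing $\Lambda$: by Bowen's theorem on growth \cite{Aus} and Gromov's theorem, a group that is $\LL^1$ measure equivalent to a virtually nilpotent group is itself virtually nilpotent.

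\begin{corintro}\label{cor:unstable}
For every non-decreasing $\varphi$, none of the following properties is preserved by $(\varphi,\varphi)$-integrable orbit equivalence:
\begin{itemize}
\item elementary amenability;
\item subexponential amenability;
\item finiteness of the asymptotic dimension.
\end{itemize}
In particular, none of them is preserved by $\LL^p$ measure equivalence for any $p<\infty$.
\end{corintro}

The last item improves the example of \cite{DKLMT} in two ways. Exponential integrability is replaced by an arbitrary condition, and the asymptotic dimensions are $1$ and $\infty$ rather than $2$ and $\infty$.

\paragraph{A geometric consequence.}
Since $\varphi$ is arbitrary, Theorem~\ref{thm:main} has a counterpart that involves no measure. Let $B_\Gamma(n)$ denote the ball of radius $n$ around the identity.

\begin{corintro}\label{cor:bilip}
Let $\omega\colon\N\to[1,\infty)$ be non-decreasing and unbounded. There exist finitely generated groups $\Lambda\in\EG$ and $\Gamma\notin\SG$, a constant $C$ and a bijection $F\colon\Gamma\to\Lambda$ with the following property. For every $n$, the restrictions of $F$ to $B_\Gamma(n)$ and of $F^{-1}$ to $B_\Lambda(n)$ are $C\omega(n)$-Lipschitz.
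\end{corintro}

\paragraph{What remains open.}
Theorem~\ref{thm:main} covers the whole scale except its endpoint $\LL^\infty$. Our groups are not quasi-isometric, since their asymptotic dimensions differ. We therefore do not answer the first question below. The second asks how much more algebraic structure $\Lambda$ can have.

\begin{ques}
Is elementary amenability invariant under quasi-isometry?
\end{ques}

\begin{ques}
Can the group $\Lambda$ of Theorem~\ref{thm:main} be chosen solvable?
\end{ques}

\subsection{Construction of the coupling}

\paragraph{Rare carries.}
The model is the odometer, which acts like a finite cyclic group except when a carry occurs. This observation underlies the coupling between the lamplighter and Baumslag--Solitar groups in \cite{DKLMT}.

We apply it to a variant of the Basilica group \cite{GZ} that acts on a rooted tree with degrees $N_0,N_1,\dots$ The generators are nested odometers. We find coordinates, one digit for each vertex of the tree, in which each generator agrees with a finitary automorphism unless some digit overflows. An overflow at level $n$ has probability $O(N_0\cdots N_{n-1}/N_n)$. The point is that the cost of correcting it can be bounded in terms of $N_0,\dots,N_{n-1}$ only. We are then free to choose $N_n$ last, as large as $\varphi$ requires.

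\paragraph{Finite generation.}
The finitary automorphisms form a locally finite group, so we must place everything inside finitely generated groups. For this we store infinitely many generators in a single function with sparse support. This device goes back to P.~Hall \cite{Hall} and to Neumann and Neumann \cite{NN}; see also \cite{BE} and the diagonal products of \cite{BZ}. It only gives access to commutators. We therefore arrange that every carry is a conjugate of the square of a generator, and that one involution inverts all the generators.

\subsection{Plan of the paper}

Section~\ref{sec:trees} introduces the tree automorphisms we use. Section~\ref{sec:basilica} shows that they generate groups outside $\SG$. In Section~\ref{sec:coords} we define two systems of coordinates and compare the resulting actions. Section~\ref{sec:coupling} constructs $\Gamma$, $\Lambda$ and the coupling, and Section~\ref{sec:cor} proves the corollaries. Sections~\ref{sec:basilica} and~\ref{sec:coords} are independent of each other.

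\section{Nested odometers}\label{sec:trees}

\begin{convention}
Groups act on the left, and $[g,h]=ghg^{-1}h^{-1}$. The derived subgroup of $G$ is denoted by $D(G)$. A \emph{subquotient} is a quotient of a subgroup.
\end{convention}

Fix a sequence of odd integers $N_j=2q_j+1\geq 3$, for $j\geq0$. It remains arbitrary until Section~\ref{sec:choice}. We identify $I_j=\{-q_j,\dots,q_j\}$ with $\Z/N_j\Z$, and we set
\[
V_0=1,\qquad V_n=N_0N_1\cdots N_{n-1}.
\]
Let $T_j$ be the rooted tree of finite words $i_ji_{j+1}\cdots i_{j+n-1}$ with $i_k\in I_k$. The \emph{level} of a vertex $v$ is its length $|v|$. A vertex $u$ is \emph{below} $v$ if $v$ is a prefix of $u$. The tree $T_0$ has $V_n$ vertices of level $n$, and at most $2V_n$ vertices of level at most $n$.

Let $W_j$ be the profinite group of automorphisms of $T_j$ that permute the children of every vertex by a translation. Thus
\[
W_j=(W_{j+1})^{I_j}\rtimes\langle\sigma_j\rangle,
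\]
where $(w_i)_{i\in I_j}$ sends $i\xi$ to $i\,w_i(\xi)$, and $\sigma_j$ sends $i\xi$ to $(i+1)\xi$. For $w\in W_{j+1}$, we write $\Delta(w)\in W_j$ for the tuple with all entries equal to $w$. We write $\iota(w)\in W_j$ for the tuple with entry $w$ at $i=0$ and trivial entries elsewhere. Both $\Delta$ and $\iota$ are injective homomorphisms.

\begin{definition}
The elements $a_j,b_j\in W_j$ are defined by
\[
b_j=\iota(a_{j+1}),\qquad
a_j(i\xi)=\begin{cases}(i+1)\,\xi&\text{if } i\neq q_j,\\ (-q_j)\,b_{j+1}^2(\xi)&\text{if } i=q_j.\end{cases}
\]
We also set $e_j=\Delta(b_{j+1})$ and $e'_j=\Delta(\iota(\sigma_{j+2}))$.
\end{definition}

These formulas define $a_j$ and $b_j$ for all $j$ simultaneously, by induction on the length of words. It follows from them that $e_j$ commutes with $a_j$, that $e'_j$ commutes with $\sigma_j$, and that
\begin{equation}\label{eq:power}
a_j^{N_j}=\Delta(b_{j+1}^2)=e_j^2.
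\end{equation}

Let $\rho$ be the involution of $T_j$ that changes the sign of every letter; we use the same symbol for all $j$. It normalizes $W_j$ and does not belong to it. Conjugation by $\rho$ inverts $\sigma_j$ and commutes with $\iota$ and $\Delta$. It also inverts $a_j$ and $b_j$. This follows by induction on the length of words, because $a_j^{-1}(i\xi)=(i-1)\xi$ for $i\neq-q_j$, while $a_j^{-1}((-q_j)\xi)=q_j\,b_{j+1}^{-2}(\xi)$.

We define two sequences $(s_k)_{k\geq0}$ and $(s'_k)_{k\geq0}$ in $W_0$ by
\[
s_{2j}=\iota^j(a_j),\qquad s_{2j+1}=\iota^j(e_j),\qquad
s'_{2j}=\iota^j(\sigma_j),\qquad s'_{2j+1}=\iota^j(e'_j).
\]
In particular $s_0=a_0$ and $s_2=b_0$. By the preceding paragraph,
\begin{equation}\label{eq:invert}
\rho s_k\rho=s_k^{-1}\quad\text{and}\quad\rho s'_k\rho=(s'_k)^{-1}\qquad\text{for all }k.
\end{equation}

Finally, let $\hW=W_0\rtimes\langle\rho\rangle$. The elements of $W_0$ that only change the first $n$ letters of each word form a finite subgroup normalized by $\rho$. Each $s'_k$ lies in such a subgroup. Hence $\rho$ and the $s'_k$ generate a locally finite subgroup of $\hW$.

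\section{Groups of Basilica type}\label{sec:basilica}

Let $\mathcal B$ be the family of marked groups $G=\langle\alpha,\beta\rangle\leq W_j$, where
\[
\alpha=a_j^m,\qquad\beta=b_j^{m'},\qquad j\geq0,
\]
and $m,m'\in\{1,2,4,8,\dots\}$. The goal of this section is the following statement.

\begin{proposition}\label{prop:notSG}
No member of $\mathcal B$ is subexponentially amenable.
\end{proposition}

The proof adapts the argument of Grigorchuk and \.Zuk \cite{GZ}; see \cite{Jus,DFNT} for related results. We give the details, since here the degrees and the exponents change from one level to the next.

To $G\in\mathcal B$ we associate $G^+=\langle\alpha^+,\beta^+\rangle\in\mathcal B$, where $\alpha^+=a_{j+1}^{m'}$ and $\beta^+=b_{j+1}^{2m}$. We write $G^{(n)}$ for the $n$-th iterate of this operation. Put $N=N_j$. As $N$ is odd, $\alpha$ acts on the first level as an $N$-cycle. Moreover
\[
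\alpha^N=\Delta(\beta^+)\quad\text{and}\quad\beta=\iota(\alpha^+).
\]
If $g\in W_j$ fixes the vertex $0$, define $\pi(g)\in W_{j+1}$ by $g(0\xi)=0\,\pi(g)(\xi)$. Then $\pi$ is a homomorphism on the stabilizer of $0$, and
\begin{equation}\label{eq:sections}
\pi(\alpha^N)=\beta^+,\qquad\pi(\beta)=\alpha^+,\qquad\pi(\alpha^{-i}\beta\alpha^i)=1\ \text{ if }N\nmid i.
\end{equation}
In particular, the image under $\pi$ of the stabilizer of $0$ in $G$ contains $G^+$. By induction, $G$ is transitive on every level.

\subsection{Free submonoids}

\begin{lemma}\label{lem:free}
For every $G\in\mathcal B$, the elements $\alpha$ and $\beta$ generate a free monoid.
\end{lemma}

\begin{proof}
Let $w$ be a positive word in $\alpha,\beta$ with $e$ occurrences of $\alpha$. In $G$ we have $w=\alpha^e\prod\alpha^{-i}\beta\alpha^i$. The product runs from left to right over the occurrences of $\beta$, and $i$ is the number of letters $\alpha$ to the right of the occurrence.

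The element $w^\sharp=\alpha^{N\lceil e/N\rceil-e}\,w$ fixes $0$. By \eqref{eq:sections},
\[
\pi(w^\sharp)=(\beta^+)^{\lceil e/N\rceil}\prod_{N\mid i}(\beta^+)^{-i/N}\,\alpha^+\,(\beta^+)^{i/N}.
\]
The indices $i$ are non-increasing from left to right, so this product telescopes to a positive word $w^+$ in $\alpha^+,\beta^+$. It has $\lceil e/N\rceil$ letters $\beta^+$, and one letter $\alpha^+$ for each occurrence of $\beta$ with $N\mid i$. We note three facts.
\begin{itemize}
\item We have $|w^+|\leq|w|$. If the rightmost letter of $w$ is $\alpha$ (resp.\ $\beta$), then that of $w^+$ is $\beta^+$ (resp.\ $\alpha^+$).
\item If $w$ ends with $\alpha$ and $|w|\geq2$, then $|w^+|<|w|$. Indeed, either $e\geq2$, so that $\lceil e/N\rceil<e$, or $w$ has an occurrence of $\beta$ with $i=1$.
\item If two positive words $u,v$ are equal in $G$, their numbers of letters $\alpha$ agree modulo $N$. So $u^\sharp=v^\sharp$, and $u^+=v^+$ in $G^+$.
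\end{itemize}

Call $(u,v)$ a \emph{bad pair} for $G$ if $u$ and $v$ are positive words that are equal in $G$, with $u$ ending in $\alpha$ and $v$ ending in $\beta$. Any equality between distinct positive words yields a bad pair. To see this, cancel the longest common suffix. If one word becomes empty, multiply both words on the left by the letter with which the other does not end.

Suppose that bad pairs exist, and choose one with $|u|+|v|$ minimal among all groups of $\mathcal B$. Then $(v^+,u^+)$ is a bad pair for $G^+$ and is not longer. Minimality forces $u=\alpha$, hence $u^+=\beta^+$. The pair $(v^+,u^+)$ is also minimal, so in the same way $v^+=\alpha^+$. Thus $\alpha^+=\beta^+$. This is absurd, since $\beta^+$ fixes the first level and $\alpha^+$ does not.
\end{proof}

\subsection{Normal subgroups}

\begin{lemma}\label{lem:normal}
Every non-trivial normal subgroup of a group $G\in\mathcal B$ has a member of $\mathcal B$ as a subquotient.
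\end{lemma}

\begin{proof}
We have $[\alpha^N,\beta]=\iota([\beta^+,\alpha^+])$. Conjugating by the stabilizer of $0$ in $G$, we obtain
\begin{equation}\label{eq:branch}
\iota(D(G^+))\leq D(G).
\end{equation}
The element $c=\beta\alpha^{-1}\beta^{-1}\alpha$ lies in $D(G)$, fixes $0$, and satisfies $\pi(c)=\alpha^+$. Let $c^+\in D(G^+)$ be the corresponding element for $G^+$. Then $c^{N_{j+1}}$ and $\iota(c^+)$ lie in $D(G)$ and fix the vertex $00$. Their images under $\pi\circ\pi$ are the two generators of $G^{(2)}$. So $G^{(2)}$ is a subquotient of $D(G)$. It follows that $D(G^{(2)})$, and hence $G^{(4)}$, is a subquotient of $D(D(G))$.

Now let $M$ be a non-trivial normal subgroup of $G$. By level transitivity, some $g\in M$ moves a vertex of the form $v=0\cdots0$. Let $n=|v|$. By \eqref{eq:branch}, the group $U=\iota^n(D(G^{(n)}))$ is contained in $G$, and it only moves vertices below $v$. So $gUg^{-1}$ commutes with $U$, and $[x,y]=[[x,g],y]\in M$ for all $x,y\in U$. Therefore $M$ contains $D(U)\cong D(D(G^{(n)}))$, which has $G^{(n+4)}$ as a subquotient.
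\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:notSG}]
Let $\mathcal N$ be the class of groups that have no member of $\mathcal B$ as a subquotient. It is closed under subgroups and quotients. It is closed under directed unions, because members of $\mathcal B$ are finitely generated. By Lemma~\ref{lem:free}, it contains every finitely generated group of subexponential growth.

It is also closed under extensions. Indeed, let $K_0$ be normal in $K$, and suppose that a subgroup $L\leq K$ surjects onto some $G\in\mathcal B$. If the image of $L\cap K_0$ in $G$ is trivial, then $K/K_0\notin\mathcal N$. Otherwise $K_0\notin\mathcal N$, by Lemma~\ref{lem:normal}. Hence $\SG\subseteq\mathcal N$.
\end{proof}

\section{Two systems of coordinates}\label{sec:coords}

\subsection{Digits}

Let $X_j=\prod_{v\in T_j}I_{j+|v|}$, with the product of the uniform probability measures. For $x\in X_j$, we call $x(v)$ the \emph{digit} of $x$ at $v$. We also write $x=(p;(x_i)_{i\in I_j})$, where $p$ is the digit at the root and $x_i\in X_{j+1}$ is the configuration below the vertex $i$.

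Every $w\in W_j$ can be written uniquely as $a_j^p\,(w_{-i})_{i\in I_j}$, with $p\in I_j$ and $w_i\in W_{j+1}$. Decomposing each $w_i$ in the same way, and continuing indefinitely, we attach a digit to every vertex. The same can be done with $\sigma_j$ in place of $a_j$.

By induction on $n$, in both cases the digits of level less than $n$ determine the action of $w$ on words of length $n$, and are determined by it. We thus obtain homeomorphisms $\Phi_j,\Psi_j\colon X_j\to W_j$ that send the product measure to the Haar measure and satisfy
\[
\Phi_j(p;(x_i))=a_j^p\,\big(\Phi_{j+1}(x_{-i})\big)_{i\in I_j},\qquad
\Psi_j(p;(x_i))=\sigma_j^p\,\big(\Psi_{j+1}(x_{-i})\big)_{i\in I_j}.
\]
Left translation on $W_j$ then gives two free measure-preserving actions of $W_j$ on $X_j$:
\[
w\cdot x=\Phi_j^{-1}(w\,\Phi_j(x)),\qquad w*x=\Psi_j^{-1}(w\,\Psi_j(x)).
\]

\begin{lemma}\label{lem:formulas}
Let $x=(p;(x_i))\in X_j$.
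\begin{enumerate}[(i)]
\item For $w\in W_{j+1}$, the point $\iota(w)\cdot x$ is obtained from $x$ by replacing $x_p$ with $w\cdot x_p$. The same holds for the action $*$.
\item We have $e_j\cdot x=(p;(b_{j+1}\cdot x_i)_i)$ and $e'_j*x=(p;(\iota(\sigma_{j+2})*x_i)_i)$.
\item We have $\sigma_j*x=(p+1 \bmod N_j;(x_i))$. If $p\neq q_j$, then $a_j\cdot x=\sigma_j*x$. If $p=q_j$, then $a_j\cdot x=e_j^2\cdot(\sigma_j*x)$.
\item Define $\bar x$ by $\bar x(v)=-x(\rho v)$. Then $\rho\,\Phi_j(x)\rho=\Phi_j(\bar x)$ and $\rho\,\Psi_j(x)\rho=\Psi_j(\bar x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $|p|\leq q_j$, we pass from $-p$ to $0$ without crossing from $q_j$ to $-q_j$ or back. So $a_j^p$ sends $(-p)\xi$ to $0\xi$, and so does $\sigma_j^p$. Hence $a_j^{-p}\iota(w)a_j^p$ and $\sigma_j^{-p}\iota(w)\sigma_j^p$ both equal the tuple with entry $w$ at $-p$ and trivial entries elsewhere. The entry at $-p$ is the one encoded by $x_p$.

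(ii) This holds because $e_j$ commutes with $a_j$, and $e'_j$ commutes with $\sigma_j$.

(iii) Only the case $p=q_j$ needs an argument. It follows from \eqref{eq:power}, which gives $a_j^{q_j+1}=e_j^2a_j^{-q_j}$.

(iv) Conjugation by $\rho$ inverts $a_j$ and $\sigma_j$, and it sends $(w_i)_i$ to $(\rho w_{-i}\rho)_i$. The claim follows by induction on the length of words.
\end{proof}

Let $Y=X_0\times\Z/2\Z$. We identify $Y$ with $\hW$ in two ways, by $(x,\epsilon)\mapsto\Phi_0(x)\rho^\epsilon$ and by $(x,\epsilon)\mapsto\Psi_0(x)\rho^\epsilon$. This extends $\cdot$ and $*$ to free measure-preserving actions of $\hW$ on $Y$, in which $W_0$ acts only on the first coordinate. By Lemma~\ref{lem:formulas}(iv),
\begin{equation}\label{eq:rho}
\rho\cdot y=\rho*y\qquad\text{for all }y\in Y.
\end{equation}

\subsection{Comparison of the two actions}

\begin{definition}
A vertex $v\in T_0$ of level $j$ is \textbf{high} for $x\in X_0$ if $x(v)\in\{q_j-1,q_j\}$. The high vertices of $(x,\epsilon)\in Y$ are those of $x$.

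A \textbf{carry of rank at most $n$} is an element of $W_0$ of the form $w^{-1}s_{2j+1}^{\pm2}w$, where $j\leq n$ and $w$ is a word of length at most $V_n$ in the letters $s_{2i}^{\pm1}$, $i<n$. A \textbf{finitary carry} of rank at most $n$ is defined in the same way, with $s'_k$ in place of $s_k$.
\end{definition}

A random point of $Y$ has a high vertex of level $n$ with probability at most $2V_n/N_n$. The next proposition is the heart of the construction. Note that its bounds involve only $N_0,\dots,N_{n-1}$.

\begin{proposition}\label{prop:compare}
Let $y\in Y$ and $k\geq0$.
\begin{enumerate}[(i)]
\item If $y$ has no high vertex of level at least $\lfloor k/2\rfloor$, then $s_k\cdot y=s'_k*y$.
\item Suppose that $y$ has no high vertex of level greater than $n$. Then
\[
s'_k*y=c\cdot(s_k\cdot y)\quad\text{and}\quad s_k\cdot y=c'*(s'_k*y),
\]
where $c$ is a product of at most $2V_n$ carries of rank at most $n$, and $c'$ is a product of at most $2V_n$ finitary carries of rank at most $n$.
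\end{enumerate}
\end{proposition}

It suffices to prove this for $y=x\in X_0$. For a vertex $v$ of level $j$, we define four bijections of $X_0$. Each acts on the configuration below $v$, viewed as a point $x_v\in X_j$, and leaves all other digits unchanged:
\[
\opA_v\colon x_v\mapsto a_j\cdot x_v,\qquad
\opS_v\colon x_v\mapsto\sigma_j*x_v,\qquad
\opE_v\colon x_v\mapsto e_j\cdot x_v,\qquad
\opE'_v\colon x_v\mapsto e'_j*x_v.
\]
We put $\opD_v=\opE_v^2$ and $\opD'_v=(\opE'_v)^2$. These two maps neither read nor change the digit at $v$. Operations attached to two vertices commute whenever neither vertex is below the other.

The \emph{current vertices} of $x$ are defined inductively. The vertex $v_0$ is the root, and $v_{j+1}$ is obtained by appending the letter $x(v_j)$ to $v_j$. By Lemma~\ref{lem:formulas}(i),
\begin{equation}\label{eq:current}
s_{2j}\cdot x=\opA_{v_j}x,\qquad s'_{2j}*x=\opS_{v_j}x,\qquad
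s_{2j+1}\cdot x=\opE_{v_j}x,\qquad s'_{2j+1}*x=\opE'_{v_j}x.
\end{equation}

Let $l\in\{1,2\}$. Adding $l$ to a digit causes at most one overflow, and causes none unless the vertex is high. So Lemma~\ref{lem:formulas}(iii) gives
\begin{equation}\label{eq:A}
\opA_v^l\,x=\opD_v^\theta\,\opS_v^l\,x,
\end{equation}
where $\theta\in\{0,1\}$, and $\theta=0$ unless $v$ is high for $x$.

Next, let $C(v,x)$ be the set of vertices obtained by appending the letter $x(vi)$ to $vi$, for $i\in I_{|v|}$. These vertices have level $|v|+2$. By Lemma~\ref{lem:formulas}(i) and (ii), $\opE_v$ applies $\opA_u$ to $x$ for all $u\in C(v,x)$, and $\opE'_v$ applies $\opS_u$ for the same vertices. Neither operation changes the set $C(v,x)$. Hence \eqref{eq:A} gives, for $l\in\{1,2\}$,
\begin{equation}\label{eq:E}
\opE_v^l\,x=\Big(\prod_{u\in U}\opD_u\Big)(\opE'_v)^l\,x,
\end{equation}
where $U\subseteq C(v,x)$ consists of vertices that are high for $x$.

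\begin{lemma}\label{lem:cascade}
Suppose that $x$ has finitely many high vertices strictly below $v$. Then $\opD_vx$ is obtained from $\opD'_vx$ by successively applying maps $\opD'_u$, where the vertices $u$ are distinct, strictly below $v$, and high for $x$.
\end{lemma}

\begin{proof}
We use induction on the number of high vertices strictly below $v$. By \eqref{eq:E} with $l=2$, we have $\opD_vx=(\prod_{u\in U}\opD_u)\,\opD'_vx$. The map $\opD'_v$ only changes digits of level $|v|+2$. So for $u\in U$, the configurations $\opD'_vx$ and $x$ agree strictly below $u$. They have fewer high vertices there than $x$ has strictly below $v$, because $u$ is itself high for $x$. The subtrees below the vertices of $U$ are disjoint, and we apply the induction hypothesis in each of them.
\end{proof}

\begin{lemma}\label{lem:move}
Let $x\in X_0$, and let $v$ have level at most $n$. Then $\opD_v^{\pm1}x=c\cdot x$ for some carry $c$ of rank at most $n$. Likewise, $(\opD'_v)^{\pm1}x=c'*x$ for some finitary carry $c'$ of rank at most $n$.
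\end{lemma}

\begin{proof}
Let $j=|v|$. By \eqref{eq:current} and Lemma~\ref{lem:formulas}(iii), the element $s_{2i}^m$ adds the integer $m$ to the digit at the current vertex of level $i$. It changes nothing else, provided that the sum stays in the interval $\{-q_i,\dots,q_i\}$.

Working down from the root, we can therefore find
\[
w=s_{2j-2}^{m_{j-1}}\cdots s_2^{m_1}s_0^{m_0},\qquad|m_i|<N_i,
\]
such that $v$ is current for $w\cdot x$, and such that $w\cdot x$ differs from $x$ only at proper prefixes of $v$. The length of $w$ is at most $\sum_{i<j}N_i\leq V_n$.

Now $s_{2j+1}^{\pm2}$ acts on $w\cdot x$ as $\opD_v^{\pm1}$, which only involves digits strictly below $v$. Applying $w^{-1}$ then restores the digits at the proper prefixes of $v$. So $c=w^{-1}s_{2j+1}^{\pm2}w$ works. The proof for $\opD'_v$ is identical.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $j=\lfloor k/2\rfloor$. By \eqref{eq:current}, together with \eqref{eq:A} or \eqref{eq:E} for $l=1$,
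\begin{equation}\label{eq:discrepancy}
s_k\cdot x=\Big(\prod_{u\in U}\opD_u\Big)(s'_k*x).
\end{equation}
Here $U$ is a set of high vertices of $x$, all of level $j$ if $k$ is even and all of level $j+2$ if $k$ is odd. This proves (i).

Under the hypothesis of (ii), $x$ has at most $2V_n$ high vertices, and all have level at most $n$. Inverting the maps $\opD_u$ in \eqref{eq:discrepancy} and applying Lemma~\ref{lem:move} to each of them gives $c$.

To find $c'$, observe that $s'_k*x$ agrees with $x$ strictly below every $u\in U$. So Lemma~\ref{lem:cascade} applies in each of these disjoint subtrees. It shows that $s_k\cdot x$ is obtained from $s'_k*x$ by successively applying maps $\opD'_u$, where the vertices $u$ are distinct and high for $x$. We conclude by Lemma~\ref{lem:move} again.
\end{proof}

\section{The groups and their coupling}\label{sec:coupling}

\subsection{Two subgroups of an unrestricted wreath product}

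Consider the group $\hW^{\Z}\rtimes\langle t\rangle$, where $t$ has infinite order and $(tgt^{-1})(m)=g(m-1)$ for $g\in\hW^\Z$. For $w\in\hW$, let $\underline w\in\hW^\Z$ be the function equal to $w$ at $0$ and trivial elsewhere. Put $r=\underline\rho$. Define $f,f'\in\hW^\Z$ by
\[
f(2^k)=s_k\rho,\qquad f'(2^k)=s'_k\rho\qquad(k\geq0),
\]
with all other values trivial. By \eqref{eq:invert}, both are involutions. Our two groups are
\[
\Gamma=\langle t,r,f\rangle\quad\text{and}\quad\Lambda=\langle t,r,f'\rangle,
\]
with generating sets $S_\Gamma=\{t^{\pm1},r,f\}$ and $S_\Lambda=\{t^{\pm1},r,f'\}$.

\begin{lemma}\label{lem:length}
For every $k$, we have $\underline{s_k^2}\in\Gamma$. If $c$ is a carry of rank at most $n$, then $\underline c\in\Gamma$ and $|\underline c|_{S_\Gamma}\leq20\cdot4^nV_n$. The same holds in $\Lambda$ for $(s'_k)^2$ and for finitary carries.
\end{lemma}

\begin{proof}
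The element $u_k=t^{-2^k}f\,t^{2^k}r$ belongs to $\hW^\Z$, takes the value $s_k$ at $0$, and has length at most $2^{k+2}$. Hence, for every $w\in\hW$,
\[
u_k\,\underline w\,u_k^{-1}=\underline{s_kws_k^{-1}}.
\]
In particular, \eqref{eq:invert} gives $u_kr\,u_k^{-1}r=\underline{s_k^2}$.

It follows that for $j\leq n$, the element $\underline{s_{2j+1}^{\pm2}}$ has length at most $16\cdot4^n+2$. Conjugating its value at $0$ by a letter $s_{2i}^{\pm1}$ with $i<n$ adds at most $2\cdot4^n$ to the length, and we do this at most $V_n$ times. The total is at most $20\cdot4^nV_n$. The proof for $\Lambda$ is identical.
\end{proof}

\begin{proposition}\label{prop:algebra}
The group $\Lambda$ is (locally finite)-by-$\Z$. The group $\Gamma$ is not subexponentially amenable, and it contains $\Z\wr\Z$.
\end{proposition}

\begin{proof}
The kernel $K=\Lambda\cap\hW^\Z$ of the natural surjection $\Lambda\to\Z$ is generated by the conjugates of the involutions $r$ and $f'$ under powers of $t$. Its elements take values in the locally finite group generated by $\rho$ and the $s'_k$. So the finitely supported elements of $K$ form a locally finite normal subgroup $K_0$.

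Two distinct translates of $\{2^k:k\geq0\}$ have finite intersection. Hence any two of the above generators of $K$ commute modulo $K_0$. Thus $K/K_0$ is an elementary abelian $2$-group. An extension of a locally finite group by a locally finite group is locally finite, so $K$ is locally finite.

By Lemma~\ref{lem:length}, $\Gamma$ contains $\underline{a_0^2}$ and $\underline{b_0^2}$. These generate a copy of $\langle a_0^2,b_0^2\rangle\in\mathcal B$, so $\Gamma\notin\SG$ by Proposition~\ref{prop:notSG}. Finally, $a_0^2$ has infinite order by Lemma~\ref{lem:free}, so $\underline{a_0^2}$ and $t$ generate $\Z\wr\Z$.
\end{proof}

\subsection{The coupling and the choice of the degrees}\label{sec:choice}

Let $Z=Y^\Z$, with the product probability measure $\mu$. We define two measure-preserving actions of $\hW^\Z\rtimes\langle t\rangle$ on $Z$. For $g\in\hW^\Z$, we set
\[
(g\cdot z)_m=g(m)\cdot z_m,\qquad(g*z)_m=g(m)*z_m,\qquad(t\cdot z)_m=(t*z)_m=z_{m-1}.
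\]
We let $\Gamma$ act through $\cdot$ and $\Lambda$ act through $*$.

Both actions are essentially free. A non-trivial $g\in\hW^\Z$ has no fixed point, since $\hW$ acts freely on $Y$. If $gt^l$ fixes $z$ and $l\neq0$, then $z_0$ is a prescribed function of $z_{-l}$. This has probability zero, since $Y$ has no atoms.

Now fix $\varphi$, and set
\[
L_n=1+88\,(n+1)\,4^n\,V_n^2.
\]
Both $V_n$ and $L_n$ depend only on $N_0,\dots,N_{n-1}$. We can therefore choose the odd integers $N_n$ one after the other so that
\begin{equation}\label{eq:choice}
N_n\geq2^{n+2}(n+1)\,V_n\,\big(1+\varphi(L_n)\big).
\end{equation}

\begin{theorem}\label{thm:coupling}
If \eqref{eq:choice} holds for all $n\geq0$, then the actions of $\Gamma$ and $\Lambda$ on $(Z,\mu)$ have almost everywhere the same orbits, and they satisfy \eqref{eq:int}.
\end{theorem}

\begin{proof}
The generators $t^{\pm1}$ and $r$ act in the same way in the two actions, by \eqref{eq:rho}. It remains to compare $f\cdot z$ with $f'*z$. These two points agree outside the coordinates $2^k$. Put $y_k=\rho\cdot z_{2^k}=\rho*z_{2^k}$. Then
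\[
(f\cdot z)_{2^k}=s_k\cdot y_k\quad\text{and}\quad(f'*z)_{2^k}=s'_k*y_k.
\]

Let $\Omega_n$ be the set of $z\in Z$ such that, for some $k\leq2n+1$, the point $y_k$ has a high vertex of level $n$. Each $y_k$ is distributed according to the probability measure on $Y$. So by \eqref{eq:choice},
\begin{equation}\label{eq:tail}
\mu(\Omega_n)\leq(2n+2)\,\frac{2V_n}{N_n}\leq\frac{2^{-n}}{1+\varphi(L_n)}.
\end{equation}
By the Borel--Cantelli lemma, almost every $z$ belongs to only finitely many $\Omega_n$.

Note that $k\leq2n+1$ is equivalent to $n\geq\lfloor k/2\rfloor$. So if $z$ belongs to no $\Omega_n$, then Proposition~\ref{prop:compare}(i) applies to every $k$, and $f\cdot z=f'*z$.

Otherwise, let $n$ be the largest integer with $z\in\Omega_n$. Suppose that $s_k\cdot y_k\neq s'_k*y_k$. By Proposition~\ref{prop:compare}(i), $y_k$ has a high vertex of level at least $\lfloor k/2\rfloor$. By maximality of $n$, every such vertex has level at most $n$. Hence $k\leq2n+1$, and $y_k$ has no high vertex of level greater than $n$.

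Proposition~\ref{prop:compare}(ii) then provides $c_k$, a product of at most $2V_n$ carries of rank at most $n$, such that $s'_k*y_k=c_k\cdot(s_k\cdot y_k)$. The element $t^{2^k}\,\underline{c_k}\,t^{-2^k}$ acts as $c_k$ on the coordinate $2^k$ and trivially on the others. By Lemma~\ref{lem:length}, it belongs to $\Gamma$ and has length at most
\[
2V_n\cdot20\cdot4^nV_n+2\cdot2^{2n+1}\leq44\cdot4^nV_n^2.
\]
At most $2n+2$ coordinates need such a correction. Applying $f$ and then the corrections, we obtain
\[
d_{S_\Gamma}(z,f'*z)\leq L_n.
\]
Using finitary carries instead, the same argument gives $d_{S_\Lambda}(z,f\cdot z)\leq L_n$.

Thus, almost surely, every generator of either group moves $z$ within its orbit under the other group. As the groups are countable and preserve $\mu$, their orbits coincide almost everywhere. Finally, by \eqref{eq:tail},
\[
\int_Z\varphi\big(d_{S_\Gamma}(z,f'*z)\big)\,d\mu(z)\leq\varphi(1)+\sum_{n\geq0}\varphi(L_n)\,\mu(\Omega_n)\leq\varphi(1)+2,
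\]
and the same bound holds for $d_{S_\Lambda}(z,f\cdot z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (i) is Theorem~\ref{thm:coupling}, and items (ii) and (iii) are Proposition~\ref{prop:algebra}. The group $\Lambda$ is amenable by (ii). So is $\Gamma$, since amenability is an invariant of orbit equivalence.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:unstable}]
We have $\Lambda\in\EG\subseteq\SG$ and $\Gamma\notin\SG$, which gives the first two items.

By \cite{DS}, a countable locally finite group has asymptotic dimension zero, and the asymptotic dimension of an extension is at most the sum of those of its kernel and its quotient. Since $\Lambda$ contains $\Z$, its asymptotic dimension is therefore one. The group $\Gamma$ contains $\Z^d$ for every $d$, so its asymptotic dimension is infinite.

Taking $\varphi=\exp$, we obtain a single coupling that is $\LL^p$ for all finite $p$.
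\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bilip}]
Let $\varphi(\tau)$ be the sum of $50^n$ over all $n$ with $\omega(n)\leq\tau$. This sum is finite because $\omega$ tends to infinity. The function $\varphi$ is non-decreasing, and $\varphi(\omega(n))\geq50^n$. Let $\Gamma$, $\Lambda$ and $(Z,\mu)$ be given by Theorem~\ref{thm:coupling} for this $\varphi$.

We use right-invariant word metrics; the left-invariant statement follows by composing with inversion. For almost every $z$, the formula $F(\gamma)*z=\gamma\cdot z$ defines a bijection $F\colon\Gamma\to\Lambda$ that fixes the identity. For $s\in S_\Gamma$, the distance between $F(\gamma)$ and $F(s\gamma)$ equals $d_{S_\Lambda}(\gamma\cdot z,s\gamma\cdot z)$. By \eqref{eq:int} and Markov's inequality, it exceeds $\omega(n)$ with probability $O(50^{-n})$, uniformly in $\gamma$.

The ball $B_\Gamma(2n)$ has at most $25^n$ elements. By the Borel--Cantelli lemma, almost surely and for all large $n$, no edge issuing from this ball is stretched by more than $\omega(n)$. Any two points of $B_\Gamma(n)$ are joined by a geodesic contained in $B_\Gamma(2n)$. So $F$ is $\omega(n)$-Lipschitz on $B_\Gamma(n)$ for all large $n$. The same argument applies to $F^{-1}$, and the constant $C$ accounts for the finitely many remaining values of $n$.
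\end{proof}

\end{document}
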